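\documentclass[pra,twocolumn,amsmath,amssymb,aps]{revtex4}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Bell nonlocality from Kerr-squeezed light and homodyne detection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two beams that pass through Kerr media and are mixed on a beamsplitter are known to become entangled and steerable. We show that this source also violates Bell inequalities, with one homodyne detector at each output and no heralding. At interaction strength $\chi t=\pi/2$, identical beams violate the Clauser-Horne-Shimony-Holt inequality $S\le2$ whenever their mean photon number $N$ is at least four, and $S$ tends to $16\sqrt2/\pi^2\simeq2.29$ at large $N$. A weak nonlinearity is also sufficient: unequal bright beams reach $S>2.066$ at $\chi t\propto N^{-5/6}$, and this exponent is optimal. On the same time scale, identical beams become Bell nonlocal while violating the Duan-Simon and Reid criteria. Finally, every Kerr-evolved coherent state that is not itself coherent gives a Bell violation when mixed with a suitable second Kerr beam. All results are derived analytically in the single-mode model.
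\end{abstract}

\maketitle

\section{Introduction}

Homodyne detection is fast and efficient, which makes it attractive for Bell tests with continuous variables. The difficulty lies in the source. A nonnegative Wigner function is a local hidden variable (LHV) model for all quadrature measurements~\cite{Bell}, so Gaussian light cannot be used.

Olsen and Corney~\cite{OC} studied a very simple non-Gaussian source, in which two coherent beams undergo Kerr evolution and meet on a beamsplitter. They found that the outputs have nonzero higher-order cumulants and violate the Duan-Simon~\cite{Duan,Simon} and Reid~\cite{Reid} criteria. Those criteria involve only second moments and are also violated by Gaussian states. Bell nonlocality is strictly stronger than entanglement or steering~\cite{Wiseman}, and with homodyne detection it must come from the non-Gaussian character of the light.

Existing proposals for homodyne Bell tests use other resources. Pair-coherent and related states give small violations~\cite{Gilchrist,Munro} of the Clauser-Horne-Shimony-Holt (CHSH) inequality $S\le2$~\cite{CHSH}. Heralded photon subtraction gives $S\simeq2.05$~\cite{Nha,GP}, and an automated search over heralded circuits gave $S\simeq2.07$~\cite{Lanore}. A seven-mode circuit with five single-photon heralds reaches $2.34$~\cite{Oudot}, and still larger values are possible with engineered comb and grid states~\cite{Wenger,Etesse,Lopetegui}. Kerr media have appeared in Bell tests as local operations at the measuring stations~\cite{Stobinska,Paternostro}. We know of no earlier violation for the source of Ref.~\cite{OC} with homodyne detection alone.

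In this paper we obtain four such violations, each with two local oscillator phases per observer. Here $N$ is the mean photon number of a beam and $\tau=\chi t$ is its interaction strength.

(i) Identical beams with $\tau=\pi/2$ give $S>2.04$ for every $N\ge4$, and $S\to16\sqrt2/\pi^2$ as $N\to\infty$.

(ii) Identical beams with $\tau=sN^{-5/6}$, for any fixed $s\ge1$ and all sufficiently large $N$, have no LHV model. They violate the Duan-Simon and Reid criteria at the same time.

(iii) For every sufficiently large $s$, and then all sufficiently large $N$, a beam with $\tau=sN^{-5/6}$ gives $S>2.066$ when mixed with a suitable second Kerr beam. If instead $N\to\infty$ and $\tau N^{5/6}\to0$ for both beams, any CHSH violation tends to zero.

(iv) For every $N>0$ and every $\tau$ that is not a multiple of $\pi$, there is a second Kerr beam with which a Bell inequality is violated. At the excluded values the first beam is coherent.

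\section{Testing for Bell nonlocality}

We use the quadratures
\begin{equation}
\hat X(\theta)=\hat ae^{-i\theta}+\hat a^\dagger e^{i\theta},
\end{equation}
with $\hat X=\hat X(0)$, $\hat Y=\hat X(\pi/2)$ and $[\hat X,\hat Y]=2i$. The beamsplitter sends $(\hat a_1+\hat a_2)/\sqrt2$ to Alice and $(\hat a_1-\hat a_2)/\sqrt2$ to Bob. The phases of the input beams are adjustable. In particular, the balanced beamsplitter of Ref.~\cite{OC} corresponds to advancing the phase of beam 2 by $\pi/2$.

Each observer has two settings, labelled $\pm$, and we call the real outcomes $A_\pm$ and $B_\pm$. An LHV model exists exactly when the four measured distributions are marginals of one joint distribution of these outcomes~\cite{Fine,Barbosa}. If each outcome is binned into a sign, the correlations $E$ between the signs then obey
\begin{equation}
S=E_{++}+E_{+-}+E_{-+}-E_{--}\le2.
\end{equation}
A change of norm $\epsilon$ in the input state changes $S$ by at most $8\epsilon$.

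For (ii)--(iv) we choose two real linear combinations $\hat x,\hat p$ of $\hat X$ and $\hat Y$, the same for both modes up to additive constants. Any $\hat x\pm\delta\hat p$ is a rescaled and shifted quadrature, so the observers can measure
\begin{align}
\hat A_\pm&=(\hat x_1\pm\delta\hat p_1)+(\hat x_2\pm\delta\hat p_2),\nonumber\\
\hat B_\pm&=(\hat x_1\pm\delta\hat p_1)-(\hat x_2\pm\delta\hat p_2).
\label{settings}
\end{align}
Equal and unequal settings respectively give access to
\begin{align}
\tfrac12(\hat A_\pm+\hat B_\pm)&=\hat x_1\pm\delta\hat p_1,\nonumber\\
\tfrac12(\hat A_\pm-\hat B_\pm)&=\hat x_2\pm\delta\hat p_2,
\label{equal}\\
\tfrac12(\hat A_\pm+\hat B_\mp)&=\hat x_1\pm\delta\hat p_2,\nonumber\\
\tfrac12(\hat A_\pm-\hat B_\mp)&=\hat x_2\pm\delta\hat p_1.
\label{unequal}
\end{align}
Such settings are the optical equivalent of position measurements at two times~\cite{Bell,Kiukas}. Placing a non-Gaussian state in one collective coordinate and a sharply localised state in the other is an idea of Bell~\cite{Bell}, adapted to optics in Ref.~\cite{LV}. Bell's state could not be normalised, which undermines his example~\cite{Johansen}. All the states used here are normalised.

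We define $\Sigma_\pm=(A_\pm+B_\pm)/2$, $\Delta_+=(A_+-B_-)/2$ and $\Delta_-=(B_+-A_-)/2$. Their quantum distributions are those of
\begin{equation}
\hat\Sigma_\pm=\hat x_1\pm\delta\hat p_1,\qquad
\hat\Delta_\pm=\delta\hat p_1\pm\hat x_2.
\label{SD}
\end{equation}
In an LHV model the four variables exist together and satisfy
\begin{equation}
\Sigma_+-\Sigma_-=\Delta_++\Delta_-.
\label{identity}
\end{equation}
If $\Sigma_+>c+\ell$ and $\Sigma_-\le c-\ell$, at least one of $\Delta_\pm$ must exceed $\ell$. Hence
\begin{multline}
P(\Sigma_+>c+\ell)-P(\Sigma_->c-\ell)\\
\le P(\Delta_+>\ell)+P(\Delta_->\ell).
\label{ZG}
\end{multline}
Apart from shifts of the outcomes, this is the Zohren-Gill form~\cite{ZG} of the inequality of Collins {\em et al.}~\cite{CGLMP}.

\section{Non-Gaussian structure of the Kerr-squeezed state}
\label{sec:kerr}

As in Ref.~\cite{OC}, each beam evolves under ${\cal H}=\hbar\chi\hat n^2$, where $\hat n=\hat a^\dagger\hat a$, into
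\begin{equation}
|\psi\rangle=e^{-i\tau\hat n^2}|\alpha\rangle,\qquad N=|\alpha|^2.
\end{equation}
At $\tau=\pi/2$ the even and odd number states acquire the factors $1$ and $-i$. Up to a phase, the result is the Yurke-Stoler state~\cite{YS},
\begin{equation}
|\psi\rangle=\left(|\alpha\rangle+i|{-\alpha}\rangle\right)/\sqrt2.
\label{cat}
\end{equation}

For weak nonlinearity, the bending of the squeezing ellipse~\cite{KY} and its relation to cubic phase states~\cite{Yanagimoto,Raza} are known. We need this relation with an error bound, which we now derive. Put
\begin{equation}
\varepsilon=N^{-1/6},\quad\tau=s\varepsilon^5,\quad r=N\tau,\quad\gamma=16s^3,
\end{equation}
with $s$ in a fixed bounded interval. Take $\alpha=\sqrt N$, and work in the frame rotating at the mean-field frequency. The operators
\begin{equation}
\hat v=\hat X-2\sqrt N,\qquad\hat u=\hat Y+4r\hat v
\end{equation}
satisfy $[\hat v,\hat u]=2i$. In the representation $\hat u=-2i\partial_v$, define the cubic phase state by
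\begin{equation}
\langle v|\gamma\rangle=\sqrt{\phi(v)}\,e^{-i\gamma v^3/6},
\label{cubic}
\end{equation}
where $\phi$ is the standard normal density. We will show that, up to a global phase,
\begin{equation}
\big\||\psi\rangle-|\gamma\rangle\big\|=O(N^{-1/6}).
\label{norm}
\end{equation}

Write $\hat a(0)=\sqrt N+\hat c$, so that $\hat c=(\hat X_0+i\hat Y_0)/2$ annihilates the input state. The exact Heisenberg solution is $\hat a(t)=e^{-i\hat\Phi}\hat a(0)$, with
\begin{equation}
\hat\Phi=2s\varepsilon^2\hat X_0+s\varepsilon^5(2\hat c^\dagger\hat c+1).
\end{equation}
We call an operator $O(\varepsilon^k)$ if, after division by $\varepsilon^k$, it and its adjoint are bounded on the Schwartz space of the mode $\hat c$, uniformly in $N$ and $s$. Such estimates may be multiplied together. The unitaries $e^{-i\lambda\hat\Phi}$ with $|\lambda|\le1$ are $O(1)$, because they only rotate $\hat c$ and displace it by $O(\varepsilon^2)$. Taylor's formula with integral remainder therefore gives $e^{-i\hat\Phi}=1-i\hat\Phi-\hat\Phi^2/2+O(\varepsilon^6)$, and
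\begin{equation}
\hat a(t)=\sqrt N+\hat c-\frac{2is}{\varepsilon}\hat X_0-2s^2\varepsilon\hat X_0^2+O(\varepsilon^2).
\end{equation}
Taking Hermitian and anti-Hermitian parts, we find
\begin{align}
\hat v(t)&=\hat X_0-4s^2\varepsilon\hat X_0^2+O(\varepsilon^2),\nonumber\\
\hat u(t)&=\hat Y_0-\gamma\hat X_0^2+O(\varepsilon).
\label{uv}
\end{align}
The operator $\hat d=[\hat v+i(\hat u+\gamma\hat v^2)]/2$ is unitarily equivalent to an annihilation operator, and its vacuum is $|\gamma\rangle$. Equation~(\ref{uv}) shows that $\hat d(t)=\hat c+O(\varepsilon)$. Thus $1-|\langle\gamma|\psi\rangle|^2\le\langle\hat d^\dagger\hat d\rangle=O(\varepsilon^2)$, which proves Eq.~(\ref{norm}).

The state~(\ref{cubic}) is within a distance $\sqrt{15}\,\gamma/6$ of the Gaussian state obtained at $\gamma=0$. That state has $V(\hat X)+V(\hat Y)=2+16r^2$, where $V$ denotes the variance. We may fix $r$, let $N\to\infty$ so that $s\to0$, and adjust the phase of the beam. In this way a Kerr beam approximates any pure Gaussian state arbitrarily well, apart from a known displacement that only shifts the measured outcomes.

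\section{Bell violations with identical beams}

We begin with (i). Put $M=2N$ and choose the input phases so that $\beta=\sqrt2\,\alpha=i\sqrt M$. Two copies of Eq.~(\ref{cat}) leave the beamsplitter as
\begin{equation}
|\Psi\rangle=\tfrac12\left(|C_-\rangle|0\rangle+i|0\rangle|C_+\rangle\right),
\label{bred}
\end{equation}
where $|C_\pm\rangle=|\beta\rangle\pm|{-\beta}\rangle$. States of this form are familiar from the amplification of cat states~\cite{Lund}, where one output is used for heralding. Here both outputs are kept.

The idea is to treat the vacuum and the cat state as a qubit. A local oscillator phase of order $1/M$ changes their relative phase by an amount of order one, while displacing the coherent components only by $O(M^{-1/2})$. Alice and Bob read out this qubit with the square-wave binnings
\begin{align}
\hat{\cal A}&=\sgn\sin[\sqrt M\hat X(\theta_A)],\nonumber\\
\hat{\cal B}&=\sgn\cos[\sqrt M\hat X(\theta_B)].
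\end{align}
Since $\hat{\cal A}$ is odd under parity, it has zero mean in both $|0\rangle$ and $|C_-\rangle$. Only the cross terms of Eq.~(\ref{bred}) contribute. As $\hat{\cal B}$ is even, they give
\begin{equation}
E=2\re\left[i\langle\beta|\hat{\cal A}|0\rangle\langle0|\hat{\cal B}|\beta\rangle\right].
\end{equation}
Normal ordering yields
\begin{align}
z_m(\theta)&\equiv\langle0|e^{-im\sqrt M\hat X(\theta)}|\beta\rangle\nonumber\\
&=\exp\left[-\tfrac12M(1+m^2)+mMe^{-i\theta}\right].
\end{align}
Inserting the Fourier series of the square waves, we obtain the exact correlation
\begin{equation}
E=\frac{8}{\pi^2}\re(Z_A^*Z_B),
\end{equation}
where, with sums over all odd integers $m$,
\begin{equation}
Z_A=\sum_m\frac{z_m(\theta_A)}{m},\quad
Z_B=\sum_m(-1)^{\frac{m-1}{2}}\frac{z_m(\theta_B)}{m}.
\end{equation}

Let Alice's $+$ and $-$ settings be $\theta_A=0$ and $\pi/(2M)$, and let Bob's be $\theta_B=\pm\pi/(4M)$. Suppose that $M\ge8$. We have $|z_m|\le e^{-M(m-1)^2/2}$ for $m>0$ and $|z_m|\le e^{-M(1+m^2)/2}$ for $m<0$. Each $Z$ therefore differs from its $m=1$ term by at most $2e^{-M}$, and keeping only that term changes $S$ by at most $13e^{-M}$. Writing $z_1(l\pi/4M)=R_le^{-i\varphi_l}$ for $l=1,2$, we find
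\begin{equation}
\left|S-\frac{16R_1}{\pi^2}\left(\cos\varphi_1+R_2\sin\varphi_1\sin\varphi_2\right)\right|\le13e^{-M}.
\label{Sexact}
\end{equation}
Elementary bounds on the sine and cosine give
\begin{equation}
e^{-l^2\pi^2/32M}\le R_l\le1,\quad
0\le\frac{l\pi}{4}-\varphi_l\le\frac{(l\pi/4)^3}{6M^2}.
\end{equation}
It follows that $\cos\varphi_1\ge1/\sqrt2$ and $\sin\varphi_1\sin\varphi_2\ge1/\sqrt2-0.085/M^2$. Since also $13e^{-M}\le0.28/M^2$, we have for all $N\ge4$
\begin{equation}
S\ge\frac{8\sqrt2}{\pi^2}\left(e^{-\pi^2/64N}+e^{-5\pi^2/64N}\right)-\frac{1}{8N^2}.
\label{Scat}
\end{equation}
The right-hand side increases with $N$. It exceeds $2.04$ at $N=4$, $2.18$ at $N=10$, and $2.29$ at $N=1000$. Equation~(\ref{Sexact}) shows that $S\to16\sqrt2/\pi^2$, completing the proof of (i).

Loss can be included exactly. A transmission $\eta$ in each arm replaces $\beta$ by $\sqrt\eta\,\beta$ and multiplies the cross terms by $e^{-M(1-\eta)}$. The other terms still cancel by parity. With the measurements adapted to the reduced amplitude,
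\begin{equation}
S_\eta(N)=e^{-2N(1-\eta)}S(\eta N).
\end{equation}
At $\eta N=8$, for example, the violation survives a loss of $0.4\%$.

We turn to (ii), for which $\tau\to0$. Fix $s\ge1$ and advance the phase of beam 2 by $\pi/2$, as in Ref.~\cite{OC}. The two beams are then squeezed in orthogonal directions. By Eq.~(\ref{uv}), the quadrature proportional to $\hat u$ has variance
\begin{equation}
V_0=\frac{1+2\gamma^2+o(1)}{1+16r^2}=O(N^{-1/3}).
\end{equation}
At this quadrature angle, the output combinations $\hat X_A+\hat X_B$ and $\hat Y_A-\hat Y_B$ each have variance $2V_0$. The Duan-Simon sum is therefore $4V_0$ and the Reid product is at most $4V_0^2$, far below their respective bounds of $4$ and $1$.

For the Bell test we use Eq.~(\ref{settings}) with $\hat x=-\hat Y/4r$ and $\hat p=\hat u$. Then $\hat x_1=\hat v-\hat u/4r$. Once its mean is subtracted, $\hat x_2$ has variance $O(r^{-2})$. Let $N\to\infty$ at fixed $\delta$. By Eqs.~(\ref{SD}) and (\ref{norm}), the distributions of $\Sigma_\pm$ tend to those of $\hat v\pm\delta\hat u$ in the state $|\gamma\rangle$. The distributions of $\Delta_\pm/\delta$ both tend to that of $\hat u$.

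Suppose that LHV models existed for arbitrarily large $N$. Their joint distributions of $(\Sigma_\pm,\Delta_\pm)$ would form a tight family, since the marginals converge. By Prokhorov's theorem, some joint distribution would have the limiting marginals and obey Eq.~(\ref{identity}). We show that this is impossible for small $\delta$.

Denote averages over that distribution by $\mathbb E$, and set $U=(\Delta_++\Delta_-)/2\delta$, so that $\Sigma_+=\Sigma_-+2\delta U$. Define $w(y)=-\gamma y^2$, the convex function
\begin{equation}
f(y)=\tfrac12k^2y^2+\cos(ky+\varphi),
\end{equation}
and a function $g$ with $g'(y)=f'(w(y))$. Using convexity twice gives
\begin{align}
\langle f(\hat u)\rangle&\ge\mathbb E f(U)\nonumber\\
&\ge\mathbb E f(w(\Sigma_-))+\mathbb E\left[g'(\Sigma_-)\big(U-w(\Sigma_-)\big)\right].
\label{jensen}
\end{align}
All moments of $U$ and $\Sigma_\pm$ are bounded uniformly for $\delta\le1$, and $g''$ grows at most linearly. Taylor's formula then gives
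\begin{equation}
\mathbb E[g'(\Sigma_-)U]=\frac{\langle g(\hat v+\delta\hat u)\rangle-\langle g(\hat v-\delta\hat u)\rangle}{2\delta}+O(\delta).
\end{equation}
As $\delta\to0$, the quotient tends to $\re\langle g'(\hat v)\hat u\rangle=\int g'w\phi\,dy$, by Eq.~(\ref{cubic}). The last term of Eq.~(\ref{jensen}) therefore tends to zero. If the joint distribution existed for arbitrarily small $\delta$, we would have
\begin{equation}
D\equiv\langle f(\hat u)\rangle-\int f(w(y))\phi(y)\,dy\ge0.
\end{equation}

However, Gaussian integration with Eq.~(\ref{cubic}) gives $\langle\hat u^2\rangle=1+\int w^2\phi\,dy$ and
\begin{equation}
\langle e^{ik\hat u}\rangle=e^{-k^2/2-i\gamma k^3/3}(1+2ik\gamma)^{-1/2},
\end{equation}
where the last factor equals $\int e^{ikw}\phi\,dy$. For the best choice of $\varphi$,
\begin{equation}
D=\frac{k^2}{2}-\frac{\big|1-e^{-k^2/2-i\gamma k^3/3}\big|}{(1+4k^2\gamma^2)^{1/4}}.
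\end{equation}
At $k=1/(2s)$ we have $\gamma k^3/3=2/3$, so that
\begin{equation}
D\le\frac{1}{8s^2}-\frac{\sin(2/3)}{(1+256s^4)^{1/4}}\le\frac{0.125}{s^2}-\frac{0.154}{s}<0.
\end{equation}
We can thus fix a small $\delta$ for which the limiting joint distribution does not exist. No LHV model then exists for sufficiently large $N$, which proves (ii). The only property of beam 2 used in this argument was $V(\hat x_2)\to0$. A single Kerr beam split with vacuum is therefore also Bell nonlocal.

\section{CHSH violation at weak nonlinearity}

The last argument gives no useful size for the violation. To obtain (iii), we use the interference fringes that form where the bent ellipse folds over itself. For a constant $\mu>0$, choose
\begin{equation}
\hat x=-\hat u/\gamma+2\mu\hat v+\mu^2,\qquad\hat p=\hat v+\mu.
\end{equation}
Then $[\hat x,\hat p]=ih$ with $h=2/\gamma$, and $|\gamma\rangle$ has the $p$ wavefunction $\sqrt{\phi(p-\mu)}\,e^{-ip^3/3h}$. We first take beam 1 to be exactly in this state. Beam 2 is taken to be the pure Gaussian state with zero means and
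\begin{equation}
\langle\hat x_2^2\rangle=h^{5/2},\qquad\langle\hat p_2^2\rangle=h^{-1/2}/4.
\end{equation}
We set $\delta=\lambda h$ and let $h\to0$ at fixed $\lambda>0$.

Two properties of beam 1 are needed. First, since $e^{i\nu\hat x}$ translates $p$ by $\nu h$, dominated convergence gives
\begin{equation}
\langle e^{i(\nu\hat x_1+\nu'\hat p_1)}\rangle\to\int e^{i(\nu p^2+\nu'p)}\phi(p-\mu)\,dp.
\label{classical}
\end{equation}
Above each point $x=\xi^2$, with $\xi>0$, there are thus two branches $p=\pm\xi$, with weights $\phi(\xi\mp\mu)\,d\xi$.

Second, the probability amplitude for $\hat x_1\pm\delta\hat p_1$ is
\begin{equation}
\int\frac{dp}{\sqrt{2\pi h}}\sqrt{\phi(p-\mu)}\,e^{\mp i\lambda p^2/2}e^{i(xp-p^3/3)/h}.
\end{equation}
The factor containing $\lambda$ is the same at the two stationary points $p=\pm\xi$. The stationary phase theorem therefore gives, for either sign, the probability density
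\begin{equation}
\frac{\phi(\xi-\mu)+\phi(\xi+\mu)+2e^{-\mu^2/2}\phi(\xi)\cos2\vartheta(x)}{2\xi}+O(h),
\label{fringes}
\end{equation}
where $\vartheta(x)=2x^{3/2}/3h-\pi/4$. The error is uniform on any fixed interval $J=[\xi_0^2,L^2]$ with $\xi_0>0$.

Both observers use the same binning. An outcome $y$ outside $J$ is assigned $+1$. An outcome in $J$, obtained with setting $\pm$, is assigned $\sgn\cos[\vartheta(y)+\varphi_\pm(y)]$, where
\begin{equation}
\varphi_\pm=\frac\pi4\sgn(\sin\omega)\mp\frac\omega2,\qquad\omega=2\lambda y.
\end{equation}
No events are discarded. For all settings $A-B\to0$ in probability, so in the limit both outcomes lie in $J$ or neither does.

We next show that the phase $\vartheta(A)$ becomes uniformly distributed modulo $2\pi$. For fixed real $c$, the unitary $e^{ic\hat x_2/h}$ displaces $p_2$ by $c$ and changes the state by at most $|c|h^{1/4}$. It shifts $\vartheta(A)$ by $\pm c\lambda\xi+o(1)$. By Eqs.~(\ref{equal}) and (\ref{unequal}), it leaves $A+B$ unchanged for equal settings and $A-B$ unchanged for unequal settings. Every limiting joint distribution of the variables used below is therefore invariant under these shifts, for all $c$. Hence $\vartheta(A)$ is uniform, conditional on the other variables. Averaging two square waves with relative phase $z$ over this uniform phase gives
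\begin{equation}
T(z)=1-\frac{2\|z\|}{\pi}=\frac{8}{\pi^2}\sum_{m=1,3,\dots}\frac{\cos mz}{m^2},
\end{equation}
where $\|z\|$ is the distance from $z$ to the nearest multiple of $2\pi$. The discontinuities of the binning have zero limiting probability.

For the settings $(+,-)$, the measured pair $(A_++B_-)/2$ and $(A_+-B_-)/2\delta$ represents $\hat x_1+\delta\hat p_2$ and $\hat p_1+\hat x_2/\delta$. The contributions of beam 2 vanish as $h\to0$, so the pair converges to the distribution in Eq.~(\ref{classical}). On the branch $p=\pm\xi$ we have $\vartheta(A_+)-\vartheta(B_-)\to\pm\omega$, with $\omega=2\lambda\xi^2$. Since $\varphi_+-\varphi_-=-\omega$, the branches contribute $T(0)$ and $T(2\omega)$. The settings $(-,+)$ behave in the same way, giving
\begin{equation}
E_{\pm\mp}\to1-\frac2\pi\int_{\xi_0}^L\phi(\xi+\mu)\|2\omega\|\,d\xi.
\end{equation}

For equal settings, $A_\pm-B_\pm$ is of order $h^{3/4}$, so that
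\begin{equation}
\vartheta(A_\pm)+\vartheta(B_\pm)=2\vartheta(\Sigma_\pm)+O(h^{1/2})
\end{equation}
in probability. The average of the product of signs is then $T(z+2\varphi_\pm)$, with $z=2\vartheta(\Sigma_\pm)$. By Eq.~(\ref{fringes}) and the Riemann-Lebesgue lemma, the limiting measure of $(\xi,z)$ is
\begin{equation}
\big[\phi(\xi-\mu)+\phi(\xi+\mu)+2e^{-\mu^2/2}\phi(\xi)\cos z\big]\frac{d\xi\,dz}{2\pi}.
\end{equation}
Only the first harmonic of $T$ contributes, and $\cos2\varphi_\pm=\pm|\sin\omega|$. Outcomes outside $J$ contribute equally to both correlations, so
\begin{equation}
E_{++}-E_{--}\to\frac{16}{\pi^2}e^{-\mu^2/2}\int_{\xi_0}^L\phi(\xi)|\sin\omega|\,d\xi.
\end{equation}

For large $\lambda$, the functions $|\sin\omega|$ and $\|2\omega\|$ average to $2/\pi$ and $\pi/2$ in these integrals. Taking $L$ large as well, the limiting value of $S$ comes arbitrarily close to
\begin{equation}
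S_*=2+\frac{32}{\pi^3}e^{-\mu^2/2}Q(\xi_0)-2Q(\xi_0+\mu),
\end{equation}
where $Q(\xi)=\int_\xi^\infty\phi\,dy$. For $\mu=1.2$ and $\xi_0=0.55$, the tabulated values $Q(0.55)=0.29116$ and $Q(1.75)=0.04006$ give $S_*\simeq2.0661$.

We can therefore fix $L$ and $\lambda$ so that $S>2.066$ for all sufficiently large $s$. By Eq.~(\ref{norm}), this strict inequality persists when $|\gamma\rangle$ is replaced by a Kerr beam with sufficiently large $N$. As shown in Sec.~\ref{sec:kerr}, the Gaussian state of beam 2 may then also be replaced by a Kerr beam.

Conversely, suppose that the two beams have $s_j=\tau_jN_j^{5/6}\le1$. By Sec.~\ref{sec:kerr}, each is within $O(s_j^3+N_j^{-1/6})$ of a Gaussian state, and Gaussian inputs have an LHV model. For all homodyne settings and all binnings,
\begin{equation}
S\le2+C\sum_{j=1,2}\left(s_j^3+N_j^{-1/6}\right),
\end{equation}
with an absolute constant $C$. This completes the proof of (iii).

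\section{Backflow and Bell violations at arbitrary times}

We now fix any $\alpha\ne0$ and any $\tau$ that is not a multiple of $\pi$. The proof of (iv) uses quantum backflow~\cite{BM}, in which probability moves in a way that the momentum distribution would classically forbid. It is known that backflow occurs near vortices of the wavefunction~\cite{Berry}, and that zeros of quadrature wavefunctions signal non-Gaussian states~\cite{Cerf}. We show that every such Kerr state has enough backflow to violate Eq.~(\ref{ZG}).

The wavefunction for the quadrature $\hat X(\theta)$ is
\begin{equation}
\psi(x,\theta)=(2\pi)^{-1/4}e^{-N/2-x^2/4}G(e^{-i\theta},x).
\end{equation}
The integral representation of the Hermite polynomials gives
\begin{align}
G(z,x)&=\int F\big(z(x+iy)\big)\phi(y)\,dy,\nonumber\\
F(z)&=\sum_{n=0}^\infty e^{-i\tau n^2}\frac{(\alpha z)^n}{n!}.
\end{align}
Since $|F(z)|\le e^{|\alpha z|}$, the function $G$ is entire. Moreover $G(0,x)=1$, and $G(z/x,x)\to F(z)$ locally uniformly as $x\to\infty$. The wavefunction obeys
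\begin{equation}
i\partial_\theta\psi=\left(-\partial_x^2+x^2/4-1/2\right)\psi,
\label{schr}
\end{equation}
so that $\rho=|\psi|^2$ and $j=2\im(\psi^*\partial_x\psi)$ satisfy $\partial_\theta\rho+\partial_xj=0$.

The function $F$ has infinitely many zeros. Otherwise Hadamard's factorisation theorem would make it a polynomial times $e^{bz}$, with $b\ne0$. We would then have $e^{-i\tau n^2}\alpha^n=b^nq(n)$ for some polynomial $q$. Taking moduli forces $q$ to be constant. The sequence $e^{-i\tau n^2}$ is then geometric, which requires $e^{-2i\tau}=1$, contrary to our assumption. By Hurwitz's theorem, the number $n_{\rm in}(x)$ of zeros of $G(z,x)$ in $|z|<1$ therefore tends to infinity as $x\to\infty$.

Consider a zero $(x_0,\theta_0)$ of $\psi$ with real coordinates. If it is simple in $x$, then locally
\begin{equation}
\psi=[x-\zeta(\theta)]H(x,\theta),
\end{equation}
with $\zeta$ and $H$ analytic and $H\ne0$. We call the zero removable if it is simple and $\zeta(\theta)$ is real for all real $\theta$ near $\theta_0$.

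If every real zero were removable, $\psi/\psi^*$ would extend continuously to all real $(x,\theta)$. Its winding number around the circle $z=e^{-i\theta}$ would be independent of $x$. However, each zero of $G$ inside the circle contributes two to this winding number. Each zero $z_l$ on the circle contributes one, since $(z-z_l)/(z-z_l)^*=-zz_l$ there. The winding number is thus at least $2n_{\rm in}(x)$, which is unbounded. Some real zero is therefore not removable.

If that zero is simple, there are angles $\theta\to\theta_0$ with $\epsilon=\im\zeta(\theta)\ne0$. At $x=\re\zeta(\theta)$ we have $\rho=\epsilon^2|H|^2$ and $j/\rho=2/\epsilon+O(1)$.

If it has multiplicity $m\ge2$, Eq.~(\ref{schr}) shows that the derivative $\partial_\theta^k\partial_x^l\psi$ at the zero vanishes for $l+2k<m$ and equals $i^k\partial_x^m\psi$ for $l+2k=m$. Taylor expansion gives
\begin{equation}
\psi(x_0+\epsilon y,\theta_0+\epsilon^2)=C_0\epsilon^m[P_m(y)+O(\epsilon)],
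\end{equation}
with $C_0\ne0$ and
\begin{equation}
P_m(y)=e^{i\partial_y^2}y^m=y^m+im(m-1)y^{m-2}+\cdots.
\end{equation}
The expansion may be differentiated in $y$. Since $P_m$ is monic and not real, there is a real $y$ at which $P_m\ne0$ and $\im(P_m'/P_m)\ne0$. There $\rho$ is of exact order $\epsilon^{2m}$ and $|j/\rho|$ is of exact order $1/\epsilon$.

In both cases, with $m=1$ in the first, we obtain a bounded sequence of points $(c,\theta_*)$ at which
\begin{equation}
j/\rho=2K,\qquad\rho\ge C_1K^{-2m},\qquad K\to\infty,
\label{fast}
\end{equation}
for a constant $C_1>0$. The sign of $j$ can be chosen positive because the replacement $(x,\theta)\to(-x,\theta+\pi)$ reverses it.

At each such point take $\hat x=\hat X(\theta_*)$ and $\hat p=\hat X(\theta_*+\pi/2)$. For $t=\tan\varphi$, define
\begin{align}
\Pi(t)&=P(\hat x+t\hat p>c+Kt)\nonumber\\
&=\int_{c\cos\varphi+K\sin\varphi}^\infty\rho(y,\theta_*+\varphi)\,dy.
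\end{align}
The continuity equation gives $\Pi'(0)=j-K\rho=K\rho$. It also gives $|\Pi''(t)|\le C_2K^2$ for $|t|\le1/K$, because $\rho$, $j$ and their derivatives are bounded on compact sets. With $\delta=K^{-2m-2}$ and $K$ large,
\begin{equation}
\Pi(\delta)-\Pi(-\delta)\ge2\delta K\rho-C_2K^2\delta^2\ge C_1K^{-4m-1}.
\label{flux}
\end{equation}
This is a lower bound on the left-hand side of Eq.~(\ref{ZG}) with $\ell=K\delta$. By Eq.~(\ref{SD}), the right-hand side is at most
\begin{equation}
2P(\hat p_1>K/2)+2P(|\hat x_2|>K\delta/2).
\label{tails}
\end{equation}
All photon-number moments of beam 1 are finite, so the first term decreases faster than any power of $K$, uniformly in $\theta_*$. We fix a point of the sequence at which it is less than half of the bound~(\ref{flux}). By Sec.~\ref{sec:kerr}, beam 2 can then be chosen so strongly squeezed in $\hat x_2$ that the second term is also less than half of that bound. Inequality~(\ref{ZG}) is violated, which proves (iv).

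\section{Conclusions}

We have shown that two Kerr media, one beamsplitter and two homodyne detectors suffice to violate a Bell inequality. This strengthens the entanglement and steering found in Ref.~\cite{OC} without adding any optical element. Identical beams give $S$ up to $16\sqrt2/\pi^2$, with an explicit bound for every $N\ge4$. For bright beams, a violation of fixed size first becomes possible at $\chi t\sim N^{-5/6}$. If no fixed size is required and the second beam may be chosen freely, there is no threshold in either photon number or interaction strength.

These results are predictions of the single-mode model. Result (i) requires a strong nonlinearity, such as has been demonstrated in a superconducting circuit~\cite{Kirchmair}, and the loss tolerance established here is below one per cent. Results (ii)--(iv) assume lossless optics and exact local oscillator phases. We have not estimated the photon numbers that they require, and the violations in (ii) and (iv) may be extremely small. Whether a fibre experiment can reach this regime, once loss and excess noise are included, remains open.

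\end{document}
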